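\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Cev}{C^{\mathrm{ev}}}
\newcommand{\Call}{C^{\mathrm{all}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Inhomogeneous Multigraphs at Every Density]{Asymptotic Enumeration of Inhomogeneous Multigraphs at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Panafieu and Ravelomanana studied multigraphs with colored vertices,
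edge weights given by a matrix~$R$, and a weight~$\sigma$ per component.
They stated the asymptotics of their total weight for vertex-transitive
matrices, up to the critical window.
We determine these asymptotics for every irreducible matrix,
every~$\sigma>0$ and every number of edges.
At all but finitely many edge densities, the result is a closed formula
that needs no non-degeneracy assumption.
We also show that the earlier statement fails for $\sigma>2$, where the
transition is discontinuous, and give conditions under which it holds.

As applications, we obtain sharp asymptotics above the threshold for the
probability that a random multigraph is bipartite, and that a random
$2$-Xor formula, quantified or not, is satisfiable.
\end{abstract}

\maketitle

\section{Introduction}

Many random constraint problems with two variables per constraint reduce to
counting colored multigraphs. A matrix~$R$ records which pairs of colors an
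edge may join, and a weight~$\sigma$ per connected component compensates for
the number of solutions. When~$\sigma$ is an integer, the total weight
$g(n,m)$ of these multigraphs with $n$~vertices and $m$~edges is a multinomial
sum. Satisfiability problems lead to other values, such as $\sigma=1/2$.
Above the threshold, $g(n,m)$ is then governed by a large deviation of the
number of components.

\subsection{Related Works}

The model is due to de Panafieu and Ravelomanana~\cite{PR14}, and is a variant
of the inhomogeneous random graphs of~\cite{S02,BJR07}. Their main theorem
builds on the work of Janson, Knuth, \L{}uczak and Pittel~\cite{JKLP93}.
It concerns vertex-transitive matrices, with $m/n$ below or very close to~$1/2$.
De Panafieu~\cite{P15} then applied the multivariate Laplace method to general
matrices with $\sigma=1$.
Bipartiteness and $2$-Xor satisfiability were analyzed below and near the
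threshold in~\cite{PY10,DR11}, and quantified formulas in~\cite{CDE07}.
Bounds on the exponential rate for $2$-Xor above the threshold can be found
in~\cite{M07}.

With one color and a random number of edges, the model corresponds to the
random-cluster model on the complete graph. Bollob\'as, Grimmett and
Janson~\cite{BGJ96} proved that its transition is discontinuous exactly
when $\sigma>2$ (see also~\cite{LL06}).

Our proof needs estimates for connected multigraphs. For one color, such
estimates go back to Stepanov~\cite{S70}, Wright~\cite{W77}, and Bender,
Canfield and McKay~\cite{BCM90}. For several colors, the exponential order was
found in~\cite{AKLP23,AV26}, and Chinyaev~\cite{C25} gave the bipartite analogue
of Stepanov's formula. Hu and Sun~\cite{HS26} treated components of fixed
excess. The constant~$\beta$ below and the kernel computation of
Lemma~\ref{th:sing} have counterparts in their work.

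\subsection{Our Work}

We remove the restrictions of~\cite{PR14} on the symmetry of~$R$ and on~$m$.
Theorem~\ref{th:main} gives a closed formula for $g(n,m)$ outside a finite set
of densities, and describes the critical window when the transition is
continuous and $\sigma<2$. Theorem~\ref{th:all} gives an equivalent of $g(n,m)$
for every~$m$, as a sum of explicit positive terms.
These results also correct~\cite[Theorem~1]{PR14}, which does not hold in its
stated generality.

Section~\ref{sec:model} contains the statements, Section~\ref{sec:app} the
applications and Section~\ref{sec:proof} the proofs.
We show that a large excess is always carried by a single component,
estimate the weight of this component, and sum by the Laplace method.
The non-degeneracy required by that method is deduced from a transcendence
theorem of Ax.

\section{Model and Main Theorems}\label{sec:model}

Let $R$ be a non-zero, irreducible, symmetric $q\times q$ matrix with
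non-negative entries, and let $\sigma>0$. The total weight of the
\emph{$(R,\sigma)$-multigraphs} with $n$~vertices and $m$~edges is
\[
 g(n,m)=\frac1{2^m m!}\sum_{\col:[n]\to[q]}\ \sum_{G}
 \sigma^{\cc(G)}\prod_{j=1}^m R_{\col(v_j),\col(v'_j)} .
\]
Here $G$ runs over the sequences $(v_1,v_1'),\dots,(v_m,v_m')$ of edges
on~$[n]$, and $\cc(G)$ is the number of components.
This is the quantity $g_{R,\sigma}(n,m)$ of~\cite{PR14}.
A \emph{random} multigraph is drawn with probability proportional to its weight.
The \emph{excess} of a component is its number of edges minus its number of
vertices, and components of positive excess are \emph{complex}.
Let $g^{(k)}(n,m)$ be the weight of the multigraphs whose complex components
have total excess~$k$.

For $v\in\mathbb R^q$, we write
\[
 |v|=\sum_i|v_i|,\qquad Q(v)=\tfrac12v^TRv,\qquad D(v)=\det(I-\diag(v)R).
\]
The generating functions of rooted trees form the vector $T=T(z)$ defined by
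$T_i=ze^{(RT)_i}$. Let $\rho$ be their radius of convergence, and put
$U=|T|-Q(T)$.

A \emph{state} is a solution $S=(z,N)$ in positive real numbers of
\[
 N_i=z\,e^{(RN)_i}\qquad(1\le i\le q).
\]
It satisfies $z\le\rho$ and $N\ge T(z)$. We call it a \emph{forest state} if
$N=T(z)$, and a \emph{giant state} otherwise. Its \emph{mass}, \emph{density}
and \emph{rate} are
\[
 w=|N|+(\sigma-1)|T|,\quad
 \alpha=\frac{Q(N)+(\sigma-1)Q(T)}{w},\quad
 \Lambda_S=(1-\alpha)\log(ew)-\log z .
\]
If $D(N)\neq0$, the nearby states form a curve parametrized by~$z$, and a dot
denotes $z\frac{d}{dz}$ along this curve. For a state of density $m/n$, put
\[
 \cT_S(n,m)=\frac{n^{2m}}{2^mm!}\;\sigma_S\,D(T)^{\frac{1-\sigma}2}
 \left|\frac{\alpha}{\dot\alpha\,D(N)}\right|^{1/2}
 \left(\frac{2\alpha}{e^2}\right)^m\frac{w^{n-m}}{z^n},
\]
where $\sigma_S=1$ for a forest state and $\sigma_S=\sigma$ for a giant state.

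Write $T_c=T(\rho)$ and $U_c=U(\rho)$. The \emph{critical state} $(\rho,T_c)$
has density $\alpha_c=Q(T_c)/|T_c|$, and there is exactly one forest state of
each density in $(0,\alpha_c]$. The matrix $\diag(T_c)R$ has Perron
eigenvalue~$1$. Let $p$ be its positive eigenvector with $|p|=1$, and set
\[
 \beta=\sum_ip_i(Rp)_i^2,\qquad \gamma=|T_c|\sqrt\beta,\qquad
 \chi=\frac{\sqrt\beta}{p^TRp}\prod_{\lambda\ne1}(1-\lambda),
\]
where $\lambda$ runs over the other eigenvalues. The critical window is
described by
\[
 \nu=\frac n\gamma,\qquad X=\frac{m-\alpha_cn}{1-\alpha_c},\qquad
 \mu=\mu(n,m)=\frac{X}{\nu^{2/3}},
\]
\[
 \cA=\frac{n!\,(\sigma U_c)^{n-m}}{(n-m)!\,\rho^n}\,\nu^{\frac\sigma6-\frac23},
 \qquad
 \cA_k=\cA\,\chi^{-\sigma/2}e^{\mu^3/6}\,\sigma^ke_k^{(\sigma)}
 A\Bigl(3k+\frac\sigma2,\mu\Bigr).
\]
The numbers $e_k^{(\sigma)}$ and the function $A$ come from~\cite{JKLP93,PR14}:
\begin{align*}
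 \sum_{k\ge0}e^{(\sigma)}_kx^k
 &=\Bigl(\sum_{k\ge0}\frac{(6k)!\,x^k}{288^k(3k)!(2k)!}\Bigr)^{\sigma},\\
 A(y,\mu)&=\frac{e^{-\mu^3/6}}{3^{(y+1)/3}}
 \sum_{j\ge0}\frac{(3^{2/3}\mu/2)^j}{j!\,\Gamma((y+1-2j)/3)} .
\end{align*}

\begin{theorem}\label{th:main}
Let $R$ and $\sigma$ be as above, and let $n\to\infty$.
\begin{enumerate}
\item There is a finite set $\cE$, containing $\alpha_c$, with the following
property. For $m/n$ in any compact subset of $(0,\infty)\setminus\cE$, there are
finitely many states of density $m/n$, and
\[
 g(n,m)\sim\sum_{S\text{ of density }m/n}\cT_S(n,m).
\]
\item Assume that $\sigma<2$ and that every giant state of density $\alpha_c$
has a smaller rate than the critical state. Let $m/n\to\alpha_c$.
If $\mu$ is bounded, then
\[
 g(n,m)\sim\sum_{k\ge0}\cA_k .
\]
If $|\mu|\to\infty$, then $g(n,m)\sim\cT_S(n,m)$, where $S$ is the unique state
of density $m/n$ close to the critical state.
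\item If $\sigma>2$, then at every density $\alpha\le\alpha_c$ close enough to
$\alpha_c$, some giant state has a larger rate than the forest state.
\end{enumerate}
\end{theorem}

The second theorem has no exceptional density. For $a\in\mathbb N^q$ and $w>0$,
put $y=wRa$ and
\begin{equation}\label{eq:h}
 h(a)=\prod_i\frac1{a_i!}\left(\frac{2\sinh(y_i/2)}{w}\right)^{a_i},
 \qquad \theta_i=\frac{wa_i}{e^{y_i}-1},
\end{equation}
with $\theta_i=0$ if $a_i=0$. Given $a\ne0$ and $k\ge1$, choose the $w$ that
minimizes $w^{-k}h(a)$, and set
\[
 \tC(a,k)=\frac{D(\theta)\,h(a)}{w^k\sqrt{2\pi\Sigma}},\qquad
 \Sigma=(w\partial_w)^2\log h(a),
\]
or $\tC(a,k)=0$ if $h(a)=0$. Let $\cF(n,0)=(\sigma q)^n$. If $m>0$ and
$\mu(n,m)\le-1$, let $\cF(n,m)=\cT_S(n,m)$ for the forest state~$S$ of density
$m/n$. In all other cases let $\cF(n,m)=0$. Finally, define
\[
 \cG_J(n,m)=\sigma\sum_{k\ge J}\ \sum_{0<|a|\le n}
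 \frac{n!}{(n-|a|)!}\,\tC(a,k)\,\cF(n-|a|,\,m-|a|-k).
\]

\begin{theorem}\label{th:all}
Let $n\to\infty$ and $m=O(n)$. Then
\[
 g(n,m)\sim\begin{cases}
 \cF(n,m)+\cG_1(n,m)&\text{if }\mu\to-\infty,\\
 \sum_{k<J}\cA_k+\cG_J(n,m)&\text{if $\mu$ is bounded and $J\to\infty$ slowly enough},\\
 \cG_1(n,m)&\text{if }\mu\to+\infty.
 \end{cases}
\]
If $m/n\to\infty$, the last formula holds with the factor $D(\theta)$ omitted
from~$\tC$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For a reducible matrix, the generating function of~$g$ is the product of
those of the irreducible blocks. In particular, $c$ identical blocks amount to
one block with $\sigma$ replaced by $c\sigma$. So all non-zero
vertex-transitive matrices are covered.
\item Along a curve of states, $\dot N=(I-\diag(N)R)^{-1}N$, and $|N|-Q(N)$ has
derivative $|N|$. Hence $\dot\alpha=(1-\alpha)\dot w/w-1$.
\item If $R\one=\one$, then $\alpha_c=1/2$, $\nu=n$, and the forest state
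contributes
\[
 \frac{n^{2m}}{2^mm!}\,(\sigma q)^{n-m}\,
 \frac{(1-2\alpha)^{1/2}}{\det(I-2\alpha R)^{\sigma/2}} .
\]
This term and $\sum_k\cA_k$ are, up to Stirling's formula, the two expressions
of~\cite[Theorem~1]{PR14}. By Theorem~\ref{th:main}, the first is exponentially
too small just below density $1/2$ whenever $\sigma>2$.
\item The failure can be checked by hand. Let $R$ be the $3\times3$ identity
matrix and $\sigma=1$. The colorings with proportions $(0.4,0.3,0.3)$ alone
exceed the formula of~\cite{PR14} by a factor
\[
 \exp\bigl(m\log1.02-n(0.4\log1.2+0.6\log0.9)+o(n)\bigr),
\]
which is exponentially large for $0.491\le m/n<1/2$. The proof in~\cite{PR14}
rescales $R$ after using a lower bound that assumes its greatest eigenvalue
to be~$1$.
\end{enumerate}

\section{Applications}\label{sec:app}

We first give conditions under which no giant state appears early.
Under these conditions, the formulas of~\cite{PR14} hold for $m/n$ in a compact
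subset of $(0,1/2)$ and for bounded~$\mu$.

\begin{lemma}\label{th:regular}
Let $R\one=\one$ and $\sigma<2$. If $\sigma q\le2$, or if $R$ has only one
positive eigenvalue, then every giant state has density greater than~$1/2$.
In the second case, $N$ is a multiple of $\one$ in every state.
\end{lemma}

\begin{proof}
In the second case, let $N'$ be the projection of $N$ orthogonal to $\one$.
Then $\sum_iN'_i\log N_i=N'^TRN'\le0$. The left side is positive unless
$N'=0$, because the logarithm is increasing.

For a giant state, write $T=t\one$, $u=N-T$ and $y=Ru$, so that
$u_i=t(e^{y_i}-1)$. Then
\[
 (2\alpha-1)w=\sum_iu_i\bigl(y_i\coth(y_i/2)-1\bigr)-\sigma q\,t(1-t)
 >|u|-\sigma q(1-t).
\]
If $u_j$ is the largest coordinate of~$u$, then $y_j\le u_j$, so
$t\ge u_j/(e^{u_j}-1)\ge1-u_j/2$. In both cases $|u|\ge\sigma qu_j/2$.
\end{proof}

\subsection{Bipartite Multigraphs}

A bipartite multigraph has $2^{\cc}$ proper $2$-colorings. So these multigraphs
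are counted by $R=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
and $\sigma=1/2$.

\begin{theorem}\label{th:bip}
Let $m=\alpha n=O(n)$ and $(m-n/2)/n^{2/3}\to+\infty$. Define $y>0$, $t$
and $\bar t$ by
\[
 t=\frac y{e^y-1},\qquad \bar t=t+y,\qquad 2\alpha=\bar t+\frac y{2e^y-1}.
\]
The probability that $m$ independent uniform edges on $n$ vertices form a
bipartite multigraph is asymptotic to
\[
 \frac{(1-t^2)^{1/4}}{2(\bar t^2-1)^{1/2}}\sqrt{\frac\alpha v}
 \left(\frac{2\alpha}{e^2}\right)^m(2\bar t-t)^{n-m}\left(\frac{e^t}t\right)^n,
\]
where
$v=1+\frac{1-\alpha}{2\bar t-t}\bigl(\frac{2\bar t}{\bar t-1}+\frac t{1-t}\bigr)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{th:regular}, the giant states are given by $T=t\one$ and
$N=\bar t\one$ for $y>0$, and their density is the stated one. As functions
of~$y$, the terms $\bar t$ and $y/(2e^y-1)$ have derivatives at least $1/2$ and
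greater than $-1/2$ respectively. So there is one state of each density, and
$\dot\alpha=-v\neq0$ for the giant ones. Since $D(x\one)=1-x^2$, the set $\cE$,
defined in Lemma~\ref{th:states}, is $\{1/2\}$. Apply Theorem~\ref{th:main}.
\end{proof}

\subsection{Quantified $2$-Xor Formulas}

Random $2$-Xor formulas with uniform right-hand sides correspond to
$R=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and
$\sigma=1/2$. The states are the same as above, and $D(x\one)=1-x$. The
probability of satisfiability is therefore given by Theorem~\ref{th:bip}, with
$1-t^2$ and $\bar t^2-1$ replaced by $1-t$ and $\bar t-1$.

The satisfiable quantified formulas of~\cite[Section~3.2]{PR14} are counted by
vertex-transitive matrices with $\sigma q=1$, a relation that is preserved on
passing to an irreducible block. Lemma~\ref{th:regular} applies, so the first
two parts of Theorem~\ref{th:main} hold for all these families. They give the
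probability of satisfiability around the threshold, and at all but finitely many
densities above it.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:all}}\label{sec:proof}

We write $\lesssim$ for an inequality up to a constant factor, $\asymp$ for a
two-sided one, and $c$ for a small positive constant that may change between
occurrences. Uniform statements are proved by passing to subsequences along
which the relevant parameters converge or tend to infinity.

The \emph{profile} $a\in\mathbb N^q$ of a multigraph lists its numbers of
vertices of each color. Let $|a|!\,C(a,k)$ be the weight, for $\sigma=1$, of
the connected multigraphs with profile~$a$ and excess~$k$. For an integer~$s$,
let $C(s,k)$ and $\tC(s,k)$ be the sums over $|a|=s$, and put
$C_k(z)=\sum_sC(s,k)z^s$.

\subsection{Trees, Unicyclic Components and Bounded Excess}

Unrooted trees, unicyclic components and paths of trees are counted by $U$,
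$-\frac12\log D(T)$ and $R(I-\diag(T)R)^{-1}$. Let $K_k(z)$ count the
$(R,\sigma)$-multigraphs of excess~$k$ with only complex components.
With $\ell=n-m$, we have
\begin{equation}\label{eq:gk}
 g^{(k)}(n,m)=n!\,[z^n]\frac{(\sigma U)^{\ell+k}}{(\ell+k)!}\,D(T)^{-\sigma/2}K_k .
\end{equation}
Write $z=\rho e^{-\tau}$ and $\psi(\tau)=\log(U/U_c)+\tau/(1-\alpha_c)$.

\begin{lemma}\label{th:sing}
The functions in~\eqref{eq:gk} are analytic in a $\Delta$-domain at~$\rho$.
As $\tau\to0$,
\begin{align*}
 T&=T_c-\sqrt{2\tau/\beta}\;p+O(\tau),&
 \psi(\tau)&\sim\frac{(2\tau)^{3/2}}{3\gamma(1-\alpha_c)},\\
 D(T)&\sim\chi\sqrt{2\tau},&
 K_k&\sim e_k^{(\sigma)}\beta^{k/2}(2\tau)^{-3k/2}.
\end{align*}
For $k\ge1$, $C_k$ is asymptotic to a positive multiple of $\tau^{-3k/2}$.
\end{lemma}

\begin{proof}
The system defining $T$ is positive, irreducible, non-linear and aperiodic. By
the Drmota--Lalley--Woods theorem~\cite[Chapter~2]{D09}, $T$ is analytic in a
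$\Delta$-domain and is a convergent series in $\sqrt\tau$ near~$\rho$, and
$\diag(T_c)R$ has spectral radius~$1$. This radius is smaller at all other
points of $|z|\le\rho$.

Expand $\log T=(\log z)\one+RT$ around $T_c$. The first order gives
$T=T_c-\epsilon p+O(\tau)$. The second order, multiplied by $p^T$, gives
$\epsilon^2\beta/2\sim\tau$. The estimate of $\psi$ follows from $\dot U=|T|$.
The Perron eigenvalue of $\diag(T)R$ is $1-\sqrt{2\beta\tau}/(p^TRp)+O(\tau)$,
with right and left eigenvectors tending to $p$ and $Rp$. This gives $D(T)$,
and shows that the matrix of paths is asymptotic to
$(Rp)(Rp)^T/\sqrt{2\beta\tau}$.

As in~\cite{W77,JKLP93,PR14}, $K_k$ is a finite sum over the multigraphs of
excess $k$ and minimum degree at least~$3$, with a tree at each vertex and a
path on each edge. The cubic ones dominate, and their total weight is
$(2k)!\,e_k^{(\sigma)}$. Each of their $2k$ vertices contributes
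$\sum_iT_{c,i}(Rp)_i^3=\beta$, and each of their $3k$ edges contributes
$(2\beta\tau)^{-1/2}$. The same argument applies to~$C_k$.
\end{proof}

For real $\tau>0$, put
\[
 \cB(\tau)=\frac{n!\,\sigma^\ell}{\ell!}\,
 \frac{U^\ell D(T)^{-\sigma/2}}{z^n\sqrt{2\pi\ell\psi''(\tau)}} .
\]
If $\ell\asymp n$ and $\tau$ is bounded, Lemma~\ref{th:sing} gives
\begin{equation}\label{eq:BA}
 \cB(\tau)\asymp\cA\,(n^{2/3}\tau)^{(1-\sigma)/4}e^{X\tau+\ell\psi(\tau)}.
\end{equation}
Let $\tau_0$ be the parameter of the forest state of density $m/n$ if
$\mu\le-1$, and let $\tau_0=n^{-2/3}$ otherwise. In both cases
$\tau_0\gtrsim n^{-2/3}$.

\begin{lemma}\label{th:bounded}
Fix $k\ge0$ and let $n\to\infty$.
\begin{enumerate}
\item If $\mu\to-\infty$, then $g^{(0)}\sim\cF$ and $g^{(k+1)}=o(\cF)$.
\item If $\mu$ is bounded, then $g^{(k)}\sim\cA_k\asymp\cA$.
\item If $\mu$ is bounded below, then $g^{(k+1)}\gtrsim(1+|\mu|)^{3/2}g^{(k)}$.
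\end{enumerate}
Moreover, $\cF(n,m)\lesssim g^{(0)}(n,m)$ for all $n$ and~$m$.
\end{lemma}

\begin{proof}
This is the large powers analysis of~\cite{BFSS01}, which we need in a uniform
form. The characteristic function $U(ze^{i\varphi})/U(z)$ belongs to a law of
variance $\psi''\asymp z(1+\tau^{-1/2})$, whose third absolute central moment
is $O((1+1/\tau)\psi'')$. We have $[z^j]U\asymp\rho^{-j}j^{-5/2}$. Comparing
the term $j=1$ with the terms $2\le j\le2+1/(\tau+|\varphi|)$ gives
\[
 |U(ze^{i\varphi})|\le U(z)\exp\bigl(-c\,\psi''\varphi^2(1+|\varphi|/\tau)^{-1/2}\bigr)
 \qquad(|\varphi|\le\pi).
\]
Let $\ell\asymp n$ and $\tau\gtrsim n^{-2/3}$. For any series $P$ with
non-negative coefficients, Cauchy's formula on a circle now yields
\begin{equation}\label{eq:bound}
 \frac{n!\,\sigma^\ell}{\ell!}[z^n]U^\ell D(T)^{-\sigma/2}P
 \lesssim\cB(\tau)P(\rho e^{-\tau}).
\end{equation}
If $\mu\to-\infty$ and $m\to\infty$, then $\tau_0$ is the saddle point,
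$n\tau_0^{3/2}\to\infty$, and $(\ell\psi'')^{-1/2}=o(\min(1,\tau_0))$.
Dominated convergence gives $g^{(0)}\sim\cB(\tau_0)$. This is asymptotic to
$\cF$ by Stirling's formula, since $\psi''=\dot\alpha/(1-\alpha)^2$. For
bounded~$m$, both $g^{(0)}$ and $\cF$ are asymptotic to the weight of the
matchings. The bound on $g^{(k+1)}$ follows from~\eqref{eq:bound}.

Now let $\mu$ be bounded below and put $\lambda=n^{2/3}+|X|$. We may assume
$\ell+k\ge0$, and we write $\ell$ for $\ell+k$, which changes $X$ by $O(1)$.
Let $P\sim\tau^{-y}$ be $\Delta$-analytic, with $y>0$. Integrate along the
rays $\arg\tau=\pm(\pi/2+\delta)$ for $1/\lambda\le|\tau|\le r_0$, joined by an
arc around $\tau=0$ and closed by an arc of $|z|=\rho e^{r_0\sin\delta}$.
For small $r_0$ and then small~$\delta$, we have
$\Re\psi\le-c|\tau|^{3/2}$ on the rays and $|U|\le U_c$ on the outer arc, which
is thus exponentially negligible. After scaling $\tau$ by $1/\lambda$,
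dominated convergence gives
\[
 [z^n]U^\ell P\sim\frac{U_c^\ell\lambda^{y-1}}{\rho^n}\,
 \frac1{2\pi i}\int t^{-y}e^{x_0t+x_1t^{3/2}}dt,
\]
where $x_0=\lim X/\lambda$ and $x_1=\lim\ell\psi(1/\lambda)$. Either $x_1>0$,
or $(x_0,x_1)=(1,0)$. The last factor equals $\EE(x_0-Z)_+^{y-1}/\Gamma(y)$ for
a stable variable with $\EE e^{-tZ}=e^{x_1t^{3/2}}$, so it is positive.
Together with Lemma~\ref{th:sing}, this proves~(3). It also proves~(2), because
expanding $e^{\mu t/2}$ and using Hankel's formula gives
\[
 \frac1{4\pi i}\int t^{-y/2}e^{\mu t/2+t^{3/2}/3}dt=e^{\mu^3/6}A(y,\mu).
\]
For $y>2$, this quantity increases with $\mu$, by the stable representation.
The last assertion follows from (1), (2) and~\eqref{eq:BA}.
\end{proof}

\subsection{Properties of the States}

Let $T(x)$ be the multivariate series defined by $T_i=x_ie^{(RT)_i}$. For
$x>0$, iteration from~$0$ shows that any positive solution $N$ of this system
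satisfies $N\ge T=T(x)$. The difference $u=N-T$ satisfies
\begin{equation}\label{eq:dual}
 u_i=T_i(e^{(Ru)_i}-1)=N_i(1-e^{-(Ru)_i}).
\end{equation}
If $u\ne0$, then $u>0$ by irreducibility, and $\diag(T)Ru<u<\diag(N)Ru$.
Thus $\diag(T)R$ and $\diag(N)R$ have spectral radii smaller and greater
than~$1$ respectively. In particular, giant states have $z<\rho$.

At the critical state, the state equations have a Jacobian of rank~$q$ in
$(z,N)$. So the nearby states form one curve, obtained by giving both signs to
$\sqrt\tau$ in the expansion of~$T$. On this curve
$(1-\alpha)w=\sigma U_c+O(\tau)$. The coefficient of $\sqrt{2\tau/\beta}$
in~$w$ is $-\sigma$ on the forest side and $2-\sigma$ on the giant side. This
proves the uniqueness of $S$ in Theorem~\ref{th:main}(2).

\begin{lemma}\label{th:states}
The states whose density lies in a given compact subset of $(0,\infty)$ form a
compact set. The set $\cE$ of densities of the states with $D(N)=0$ or
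$\dot\alpha=0$ is finite.
\end{lemma}

\begin{proof}
We have $|T|\asymp z$ and
$2Q(N)=\sum_iN_i\log(N_i/z)\ge|N|\log(|N|/(qz))$. So $\alpha\to\infty$ if
$|N|/z\to\infty$, and $\alpha\to0$ if $z\to0$ with $|N|/z$ bounded. This proves
compactness.

We use two published results. By Wilkie's theorem~\cite{W96}, a subset of
$\mathbb R^d$ definable from polynomials and $\exp$ has finitely many connected
components. By Ax's theorem~\cite{A71}, if $\phi_1,\dots,\phi_d$ ($d\ge1$) are
$\mathbb Q$-linearly independent power series in one variable without constant
term, then $\mathbb C(\phi_1,\dots,\phi_d,e^{\phi_1},\dots,e^{\phi_d})$ has
transcendence degree at least $d+1$ over~$\mathbb C$.

The density is constant on each component of the set of states with $D(N)\ne0$
and $\dot\alpha=0$. So it suffices to show that the states with $D(N)=0$ are
isolated from one another. Otherwise, the curve selection lemma provides a
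non-constant analytic arc of such states, starting at some $(z^0,N^0)$. Along
this arc, put $t=\log z$. Let $\phi_1,\dots,\phi_d$ be a basis of the
$\mathbb Z$-module generated by the functions $\log(N_i/N_i^0)$, and put
$Y_j=e^{\phi_j}$. Then $d\ge1$ and
\[
 N_i=N_i^0\prod_jY_j^{M_{ij}}
\]
for an integer matrix~$M$. Since $\log N_i=t+(RN)_i$, each $\phi_j$ lies in
$\mathbb C(t,Y_1,\dots,Y_d)$. By Ax's theorem, $t,Y_1,\dots,Y_d$ are
algebraically independent.

If $v^TM=0$, then $\sum_iv_i\log N_i=(v^T\one)t+v^TRN$ is constant, which
forces $v^T\one=0$. Hence $\one=M\omega$ for some real vector~$\omega$. Now
$D(N)$ is a Laurent polynomial in $Y$ that vanishes along the arc, so it
vanishes identically. Substituting $Y_j=\lambda^{\omega_j}$ gives
$D(\lambda N^0)=0$ for all $\lambda>0$. This contradicts $D(0)=1$.
\end{proof}

\subsection{Complex Components of Large Excess}

In this subsection, $w>0$ marks the excess, $s=|a|$, and $h(a)$, $y$, $\theta$
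are as in~\eqref{eq:h}. For $\sigma=1$, all multigraphs are counted by
\[
 G(x,w)=\sum_a\frac{e^{wQ(a)}x^a}{w^{|a|}a!}=\exp\sum_{a,k}C(a,k)x^aw^k .
\]
Since $Q(a-b)-Q(b)=Q(a)-b^TRa$, the binomial theorem gives
\begin{equation}\label{eq:even}
 \sum_ah(a)x^a=G(x,w)\,G(x,-w)=\exp\Bigl(2\sum_{a,\ k\text{ even}}C(a,k)x^aw^k\Bigr).
\end{equation}
Trees have odd excess, so they are absent from this product. Put
\[
 \Call(a)=\sum_{k\ge-1}C(a,k)w^k,\quad C^+(a)=\sum_{k\ge1}C(a,k)w^k,\quad
 \Cev(a)=2\sum_{j\ge1}C(a,2j)w^{2j}.
\]

Classify the connected multigraphs on a colored vertex set by their
lexicographically first spanning tree. When $w$ marks edges, a class has weight
$e^{wZ_0}\prod_e(e^{wR_e}-1)$, where $Z_0\ge0$ and $e$ runs over the tree.
Since $e^{wR_e}-1=wR_e\int_0^1e^{wR_et}dt$, there is a bounded random variable
$Z\ge0$, with a law depending only on~$a$, such that
\begin{equation}\label{eq:poisson}
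 C(a,k)=C(a,-1)\,\EE Z^{k+1}/(k+1)! .
\end{equation}
For $x\ge0$, we have $e^x-1-x\le2\sinh x$ and
$e^x\le2(1+\eps)(\sinh x-x)+O_\eps(1)$. Therefore, for every $\eps>0$,
\begin{equation}\label{eq:parity}
 C^+(a)\le h(a),\qquad
 \Cev(a)\le\Call(a)\le(1+\eps)\Cev(a)+O_\eps\bigl(C(a,-1)/w\bigr).
\end{equation}

Write $h(a)=\varpi(a)e^{F_0(a)+F_w(a)}$, where
$\varpi(a)=\prod_i(a_i/e)^{a_i}/a_i!\asymp\prod_i(1+a_i)^{-1/2}$ and
\[
 F_0(a)=\sum_ia_i\log\frac{e(Ra)_i}{a_i},\qquad
 F_w(a)=\sum_ia_if(y_i),\qquad f(y)=\log\frac{\sinh(y/2)}{y/2}.
\]
The function $F_0$ is concave and homogeneous, and $f$ is increasing. So $F_0$
and $F_w$ are superadditive. Differentiation gives
\begin{equation}\label{eq:grad}
 \partial_i(F_0+F_w)(a)=-\log\bigl(\theta_ie^{-(R\theta)_i}\bigr).
\end{equation}
Also $(\diag(\theta)Ra)_i=a_iy_i/(e^{y_i}-1)$, so $\diag(\theta)R$ has spectral
radius smaller than~$1$, and $0<D(\theta)\le2^q$.

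Call $a$ \emph{balanced} if $\min_ia_i\ge\eta s$ for a fixed $\eta>0$, on which
constants may depend. For such $a$, the non-zero Laplacian eigenvalues of the
weighted complete graph are the $(Ra)_i$, with multiplicities $a_i-1$, and
$q-1$ others of order~$s$. The matrix-tree theorem gives
\begin{equation}\label{eq:trees}
 C(a,-1)\asymp s^{-2}\varpi(a)e^{F_0(a)}.
\end{equation}
The second derivative of $F_0$ at $a$ in the direction $b$ is
$-\sum_ia_i\bigl(b_i/a_i-(Rb)_i/(Ra)_i\bigr)^2$. By irreducibility and the
maximum principle, it vanishes only if $b$ is proportional to~$a$. Hence, for
balanced $a$ and any non-zero $b\ge0$,
\begin{equation}\label{eq:concave}
 F_0(b)\le\nabla F_0(a)\cdot b-c\,|b^\perp|^2/|b|,
 \qquad\text{where } b^\perp=b-|b|\,a/s .
\end{equation}

\begin{lemma}\label{th:sparse}
Let $a$ be balanced and let $Y=ws$ be bounded. Then $D(\theta)\asymp Y$,
\[
 C^+(a)\lesssim Yh(a),\qquad\sum_bC^+(b)C^+(a-b)\lesssim\frac{h(a)}{sY}.
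\]
If $k\to\infty$ and $k=O(s)$, then $C(a,k)\sim\tC(a,k)$.
\end{lemma}

\begin{proof}
The Perron eigenvalue of $\diag(\theta)R$ lies between the extreme values of
$y_i/(e^{y_i}-1)$. The other eigenvalues stay away from~$1$ by compactness. So
$D(\theta)\asymp Y$.

\emph{Step 1: two bounds.} For $b\ne0$, write $t=|b|$ and
\[
 \Phi(b)=t^{-q/2}\exp(-c|b^\perp|^2/t-cY^2t),\qquad\text{so that}\quad
 \sum_{|b|=t}\Phi(b)\lesssim t^{-1/2}e^{-cY^2t}.
\]
Call $b$ \emph{aligned} if $|b^\perp|\le\eta t/2$. If $b$ is not aligned,
\eqref{eq:concave} provides a factor $e^{-ct}$, which absorbs any power of~$t$
and supplies $e^{-cY^2t}$. If $b$ is aligned and $t\le s/2$, then $b$ and $a-b$
are balanced, and
\[
 F_w(a)-F_w(b)-F_w(a-b)\ge\sum_ib_i\bigl(f(w(Ra)_i)-f(w(Rb)_i)\bigr)\ge cY^2t .
\]
Moreover, $a-b$ is balanced whenever $t\le\eta s/2$, and otherwise
$s\lesssim t$. Applying~\eqref{eq:concave} to $b$ and $a-b$, we obtain
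\begin{equation}\label{eq:hh}
 h(b)h(a-b)\lesssim\Phi(b)h(a)\qquad(b\le a,\ t\le s/2).
\end{equation}

Let $d(b)=[x^b]D(T(x))$. Good's formula~\cite{G60} states that
$[x^b]P(T)/D(T)=[v^b]P(v)e^{b^TRv}$ for any polynomial~$P$. The series
$\sum_ix_i\partial_iD(T(x))$ has the form $P(T)/D(T)$. So $t\,d(b)$ is a fixed
linear combination of products $\prod_i(Rb)_i^{b_i-j_i}/(b_i-j_i)!$ with
bounded $j_i\ge0$. Such a product is $O(t^{-q/2}e^{F_0(b)})$ for aligned~$b$,
and $O(t^{O(1)}e^{F_0(b+\one)})$ in general. Thus
\begin{equation}\label{eq:d}
 |d(b)|\lesssim t^{-1-q/2}\exp\bigl(\nabla F_0(a)\cdot b-c|b^\perp|^2/t\bigr).
\end{equation}

\emph{Step 2: removing the unicyclic components.} These contribute the factor
$1/D(T(x))$ to~\eqref{eq:even}. So
\[
 H(a):=[x^a]\exp\sum_b\Cev(b)x^b=\sum_{b\le a}d(b)h(a-b).
\]
Set $x_i=\theta_ie^{-(R\theta)_i}$. The discussion after~\eqref{eq:dual} gives
$T(x)=\theta$, so $D(\theta)=\sum_bd(b)x^b$. We compare the two sums.

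First let $0<t\le\eta s/2$. Both $x^b$ and $h(a-b)/h(a)$ are
$O(\exp(-\nabla F_0(a)\cdot b-cY^2t))$, because $\nabla F_w(a)\cdot b$ and
$F_w(a)-F_w(a-b)$ are at least $\sum_ib_if(y_i)$. By~\eqref{eq:grad} and
Taylor's formula, the logarithm of their ratio is
\[
 O\bigl((t+|b^\perp|^2+Y^2t^2)/s\bigr),
\]
where the three terms come from $\varpi$, $F_0$ and $F_w$. By~\eqref{eq:d},
these $b$ contribute
$O(s^{-1}\sum_tt^{-1/2}e^{-cY^2t})=O(1/(sY))$ to $H(a)/h(a)-D(\theta)$.

Now let $t>\eta s/2$. The terms $|d(b)|x^b$ again sum to $O(1/(sY))$. With
$b'=a-b$, Equations~\eqref{eq:concave} and~\eqref{eq:d} give
\[
 |d(b)|\,h(b')/h(a)\lesssim s^{-1}e^{-cY^2s}\varpi(b')e^{-c|b'^\perp|^2/(1+|b'|)}.
\]
These terms sum to $O(s^{-1/2}e^{-cY^2s})=O(1/(sY))$. Hence
\begin{equation}\label{eq:H}
 H(a)=h(a)\bigl(D(\theta)+O(1/(sY))\bigr).
\end{equation}

\emph{Step 3: one component dominates.} Let $P$ stand for $H$ or~$C^+$. If
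$w\ge s^{-3/2}$, then \eqref{eq:H}, \eqref{eq:parity}, \eqref{eq:trees} and
$\Cev\le H$ give $P(a)\lesssim Yh(a)$. This extends to smaller~$w$, since
$P(a)/w$ increases with $w$ while $h(a)$ varies by a bounded factor for
$w\le s^{-3/2}$. For arbitrary~$b$, the same monotonicity and $P(b)\le h(b)$
give $P(b)\lesssim wt^{3/2}h(b)$. The loss of a square root occurs only for
unbalanced profiles, where it is absorbed as in Step~1. By~\eqref{eq:hh},
\[
 \sum_{b\ne0,a}P(b)P(a-b)\lesssim wYh(a)\sum_tt^{1/2}e^{-cY^2t}\lesssim\frac{h(a)}{sY}.
\]
For $P=H$, this sum bounds $H(a)-\Cev(a)$. With~\eqref{eq:parity}, we conclude
that
\begin{equation}\label{eq:Call}
 \Call(a)\sim D(\theta)h(a)\qquad\text{when } sY^2\to\infty .
\end{equation}

\emph{Step 4: fixing the excess.} We use the surplus edges for smoothing, an
idea of van der Hofstad and Spencer~\cite{HS06}. Take $w$ as in the definition
of $\tC(a,k)$. Then $Y$ is bounded and $k\asymp\Sigma\asymp sY^2$. Let
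$\mathbf k$ take the value $j$ with probability $C(a,j)w^j/\Call(a)$. We have
$(w\partial_w)^3F_w=O(k)$ and $w\partial_w\log D(\theta)=O(1)$. So
\eqref{eq:Call} shows that the moment generating function of
$(\mathbf k-k)/\sqrt\Sigma$ converges to that of a standard Gaussian.
By~\eqref{eq:poisson}, $\mathbf k+1$ is a Poisson variable with a random
mean~$M$. For $|\varphi|\le\pi$, another use of~\eqref{eq:Call} gives
\[
 |\EE e^{i\varphi\mathbf k}|\le\EE e^{-M\varphi^2/20}
 =\EE(1-\varphi^2/20)^{\mathbf k+1}\lesssim e^{-ck\varphi^2}.
\]
Fourier inversion and dominated convergence yield
$\mathbb P(\mathbf k=k)\sim(2\pi\Sigma)^{-1/2}$.
\end{proof}

We turn to dense components. Write $L(s,m)=s!\,C(s,m-s)$. A connected
multigraph of excess $k+1$ has between $k+2$ and $k+s+1$ edges that are not
bridges. Deleting one of them gives
\begin{equation}\label{eq:add}
 (k+2)\,C(a,k+1)\le Q(a)\,C(a,k)\le(k+s+1)\,C(a,k+1).
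\end{equation}
Together with~\eqref{eq:trees}, this yields
\begin{equation}\label{eq:lower}
 L(s,m)\ge e^{-O(s)}Q(a)^m/m!\qquad(m\ge s-1\ge1)
\end{equation}
for balanced~$a$. For bounded~$s$, it holds for every $a$ with $C(a,-1)>0$. The
colorings with $Q(a)\le\eps s^2$ have weight at most $q^s(\eps s^2)^m/m!$,
which is less than $L(s,m)/2$ for small~$\eps$. So~\eqref{eq:add} gives the
first of the inequalities
\begin{equation}\label{eq:ratios}
 L(s,m+1)\gtrsim\frac{s^2}{m}L(s,m),\qquad
 L(s+1,m)\ge\frac{4^{m/s-1}-1}2\,L(s,m)\qquad(m\ge1).
\end{equation}
For the second, split a vertex $v$ into two vertices $v$ and $s+1$ of the same
color. Let $d_v$ be the number of half-edges at $v$ that lie on cycles. At
least $(2^{d_v}-1)/2$ distributions of the half-edges keep the multigraph
connected, since it suffices to separate the two half-edges of one cycle. Each
outcome arises at most $s$ times, and $\sum_vd_v\ge2(m-s)$. Convexity
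concludes.

\begin{lemma}\label{th:dense}
Let $k/s\to\infty$, with $s\ge1$ arbitrary. The disconnected
$(R,\sigma)$-multigraphs with $s$ vertices, $s+k$ edges and no tree component
have weight $o(s!\,C(s,k))$. Moreover $C(s,k)=(1+o(1))\tC^\circ(s,k)$, where
$\tC^\circ$ is $\tC$ without the factor $D(\theta)$.
\end{lemma}

\begin{proof}
For the first claim, let $s\ge2$, $m=s+k$, $d=m/s$ and $Q_s=\max_{|a|=s}Q(a)$.
Some coordinate of $Ra$ is at least $2Q(a)/s$, so $Q_s/(s(s+1))$ is
non-decreasing. Hence
\[
 Q_t+Q_{s-t}\le Q_s\Bigl(1-\frac{2t(s-t)}{s(s+1)}\Bigr).
\]
In particular, a maximizing profile has $C(a,-1)>0$. Apply~\eqref{eq:lower} to
this profile if $s$ is bounded, and to a nearby balanced one otherwise. This
gives $L(s,m)\ge e^{-o(m)}Q_s^m/m!$.

Fix a small $\eps>0$. The multigraphs that split into two parts of size at
least $\eps s$ have weight at most $e^{O(s)}(1-\eps/2)^mQ_s^m/m!$, which is
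negligible. The others consist of one component and a rest with
$1\le t<\eps s$ vertices and $j\ge t$ edges. Those with $j\ge m/2$ have weight
at most $e^{O(s)}(2\sqrt\eps)^mQ_s^m/m!$. For $j<m/2$,
Equation~\eqref{eq:ratios} gives $L(s-t,m-j)\le(Bd/s)^j2^{-dt}L(s,m)$. So their
weight, divided by $L(s,m)$, is at most
\[
 \sum_{1\le t<\eps s}\frac{(Bs2^{-d})^t}{t!}\sum_{j\ge t}\frac{(B^2dt^2/s)^j}{j!}
 \le\sum_{t\ge1}\bigl(B'd\,2^{-d}e^{B'\eps d}\bigr)^t=o(1),
\]
where the constants $B$ and $B'$ do not depend on~$\eps$.

Now let $k$ be even. Since
$\sinh(y/2)/(y/2)=\prod_{j\ge1}(1+y^2/(2\pi j)^2)$, the local limit theorem for
sums of independent Bernoulli variables gives $[w^k]h(a)\sim2\tC^\circ(a,k)$,
uniformly in~$a$. By~\eqref{eq:even}, the difference $[w^k]h(a)-2C(a,k)$ counts
disconnected $(R,2)$-multigraphs without trees. The first claim then shows that
$\sum_a|C(a,k)-\tC^\circ(a,k)|=o(C(s,k))$.

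At the minimizing~$w$, both $wQ(a)$ and $\Sigma$ lie in $[k,k+s]$. By this
and~\eqref{eq:add}, passing from $k$ to $k+1$ multiplies both $\tC^\circ(a,k)$
and $C(a,k)$ by $(1+o(1))Q(a)/k$. The odd case follows, using
$Q(a)\lesssim s^2$ and~\eqref{eq:ratios}.
\end{proof}

To sum over the profiles, we introduce the upper semicontinuous function
\[
 \Psi(x,\kappa)=F_0(x)+\inf_{w>0}\bigl(F_w(x)-\kappa\log w\bigr)
 \qquad(x\ge0,\ \kappa\ge0).
\]
Let $x\ne0$ and $F_0(x)>-\infty$. We shall use two properties.
\begin{itemize}
\item[(P1)] If a coordinate of $x$ vanishes, irreducibility gives an index with
$x_j=0<(Rx)_j$. So $F_0$ has derivative $+\infty$ at $x$ towards any positive
vector.
\item[(P2)] Near $x$, the infimum is analytic for $\kappa>0$, and equals
$\frac\kappa2\log\frac1\kappa+O(\kappa)$ as $\kappa\to0$.
\end{itemize}

\begin{lemma}\label{th:connected}
We have $\tC(s,k)\lesssim C(s,k)$ for all $s,k\ge1$, and $\tC(s,k)\sim C(s,k)$
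if $k\to\infty$ with $k=O(s)$. There are numbers $\eps_k\to0$ such that, for
all $s$ and~$k$,
\[
 [z^s]\sum_{j=1}^{k-1}C_jC_{k-j}\le\eps_k\,C(s,k).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{th:dense} covers the case $k/s\to\infty$, and the case of bounded
$s$ and $k$ is trivial. So let $s\to\infty$ and $k/s\to\kappa<\infty$.
By~\eqref{eq:parity} and superadditivity, a profile $a$ contributes at most
$s^{k+O(1)}e^{s\Psi(a/s,k/s)}$ to each of the three quantities in the
statement. For balanced~$a$, $\tC(a,k)$ has a lower bound of the same form.
By (P1) and~(P2), the maximizers of $\Psi(\cdot,\kappa)$ on the simplex are
interior. So, for small~$\eta$, the unbalanced profiles contribute
$O(e^{-cs}\tC(s,k))$.

If $k\to\infty$, Lemma~\ref{th:sparse} gives the equivalence. It also bounds
the contribution of a balanced profile to the convolution by
$O(w^{-k}h(a)/(sY))=O(k^{-1/2}C(a,k))$.

If $k$ is fixed, balanced profiles have $w\asymp s^{-3/2}$, so
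$\tC(s,k)\asymp s^{(3k-1)/2}[z^s]D(T)^{-1}$. By Lemma~\ref{th:sing} and
singularity analysis, this and the convolution are $O(\rho^{-s}s^{3k/2-1})$,
which is the order of $C(s,k)$.
\end{proof}

\subsection{Uniqueness of the Complex Component}

\begin{lemma}\label{th:unique}
The probability that a random multigraph has at least two complex components,
and that its complex components have total excess at least~$J$, tends to~$0$
as $J\to\infty$, uniformly in $n$ and~$m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{th:connected}, the expected number of ordered pairs of distinct
complex components of total excess~$k$ is at most $\sigma\eps_k$ times the
expected number of components of excess~$k$. So the number $\Xi$ of complex
components satisfies $\EE\,\Xi(\Xi-1)\lesssim\EE\,\Xi$, whence
$\EE\,\Xi=O(1)$. On the event considered, either $\Xi\ge\sqrt J$ or some pair
has excess at least $\sqrt J$. Its probability is therefore
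$O(J^{-1/2}+\sup_{k\ge\sqrt J}\eps_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Consider the multigraphs with a single complex component, of size $s$ and
excess~$k$. The rest has $n'=n-s$ vertices and $m'=m-s-k$ edges, so their
weight is
\begin{equation}\label{eq:single}
 \sigma\,\frac{n!}{n'!}\,C(s,k)\,g^{(0)}(n',m').
\end{equation}
By Lemmas~\ref{th:bounded}, \ref{th:dense} and~\ref{th:connected}, the terms of
$\cG_1$ with these values of $s$ and $k$ sum to at most a constant
times~\eqref{eq:single}. (If $m/n\to\infty$, then $k\ge m-n$ and
Lemma~\ref{th:dense} applies to all terms.) We discard three kinds of pairs
$(s,k)$.

\emph{(a) $m=O(n)$ and $k\ge B_0s$, for a large integer $B_0$.} With high
probability, the profile $a$ of the whole multigraph satisfies $Q(a)\ge cn^2$.
For $m\le n/4$, this holds because the isolated vertices have independent
uniform colors. For $m>n/4$, the colorings with $Q(a)\le\eps n^2$ have weight
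at most $e^{O(n)}(\eps n^2)^m/m!$, while $g\ge e^{-O(n)}n^{2m}/m!$. Given such
a coloring and all the other edges, an edge falls inside a given set of $s$
vertices with probability $O(s^2/n^2)$, since it changes $\cc$ by at most one.
So~(a) has probability at most
\[
 o(1)+\sum_{s\ge1}\binom ns\binom m{B_0s}\bigl(O(s^2/n^2)\bigr)^{B_0s}
 \le o(1)+\sum_{s=1}^n\Bigl(\frac s{2n}\Bigr)^s=o(1).
\]

\emph{(b) $k\ge J$, $\mu(n',m')\ge-B$ and $n'\ge n_0$.} If $n_0$ is large in
terms of~$B$, then $g^{(0)}(n',m')\lesssim g^{(1)}(n',m')$ by
Lemma~\ref{th:bounded}(3). Substituting this in~\eqref{eq:single} produces
multigraphs with two complex components. By Lemma~\ref{th:unique}, the
probability of~(b) tends to~$0$ as $J\to\infty$, for fixed~$B$.

\emph{(c) $1\le m'\le n'<n_0$.} By~\eqref{eq:ratios}, the weight is
$O\bigl((m/n^2)^{m'}\binom n{n'}L(n-n',m)\bigr)$. If $m\le n^{3/2}$, this is
$o(g)$, by comparison with the multigraphs whose rest consists of isolated
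vertices. Otherwise it is $o(g)$ because $L(n-n',m)\le2^{-m/n}L(n,m)$ and
$m/n\ge m^{1/3}$.

For the remaining pairs with $k\ge J$, the same lemmas show that the ratio
of~\eqref{eq:single} to its counterpart in $\cG_J$ is as close to~$1$ as we
wish when $B$ and $J$ are large. Choosing $B$, then $n_0$, then~$J$, and using
Lemma~\ref{th:unique} again, we obtain
\[
 \lim_{J\to\infty}\limsup_{n\to\infty}\frac1g\Bigl|\sum_{k\ge J}g^{(k)}-\cG_J\Bigr|=0 .
\]
For fixed $J$, we have $\cG_1-\cG_J\lesssim\sum_{1\le k<J}g^{(k)}$. The three
cases now follow from the three parts of Lemma~\ref{th:bounded}.
\end{proof}

\subsection{Evaluation of the Sum}

We first bound the terms in which the complex component is small.

\begin{lemma}\label{th:tail}
Let $m/n\to\alpha_0\in(0,\alpha_c]$, and assume $\sigma<2$ if
$\alpha_0=\alpha_c$. There are $c,\delta>0$ such that, for $s\le\delta n$ and
$J\ge1$, the terms of $\cG_J$ with $|a|=s$ sum to
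\[
 O\Bigl(\cB(\tau_0)\,e^{-cJ}\,\frac{\sqrt s}n\,
 \exp\Bigl(\frac{X_+s^2}{\nu^2}-cs\tau_0-\frac{cs^3}{n^2}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a small $\eps>0$ and put $w=(1+\eps)\sigma U_c/\ell$.
By~\eqref{eq:single} and~\eqref{eq:bound}, for any $\tau\gtrsim n^{-2/3}$ the
sum is at most a constant times
\[
 \cB(\tau)\,(1+\eps)^{-J}\rho^se^{-s\tau}\sum_{|a|=s}C^+(a).
\]
Since $\nabla F_0(p)=-(\log\rho)\one$, Equation~\eqref{eq:concave} gives
$F_0(a)\le-s\log\rho-c|a-sp|^2/s$. Also $f(y)\le y^2/24$. Use
$C^+(a)\lesssim wsh(a)$ when $a/s$ is close to~$p$, and $C^+(a)\le h(a)$
otherwise. For small~$\delta$, this gives
\[
 \rho^s\sum_{|a|=s}C^+(a)\lesssim w\sqrt s\,\exp\bigl((1+\eps)\beta w^2s^3/24\bigr).
\]
If $\alpha_0<\alpha_c$, take $\tau=\tau_0$ and $\delta$ small.

If $\alpha_0=\alpha_c$, take $\tau=\max(\tau_0,s^2/(2\nu^2))$. Then
$\beta w^2\sim(1+\eps)^2\sigma^2/\nu^2$, so the last exponent is at most
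$(1+\eps)^4\sigma^2s\tau/12$. When $\tau>\tau_0$, Lemma~\ref{th:sing} gives
$\ell\psi(\tau)\le\frac23(1+\eps)s\tau$, and~\eqref{eq:BA} gives
$\cB(\tau)\lesssim\cB(\tau_0)(s\tau)^{1/6}e^{X_+\tau+\ell\psi(\tau)}$. The
lemma follows because $\frac23+\frac{\sigma^2}{12}<1$.
\end{proof}

Now put $\alpha=m/n$, $x=a/n$, $\kappa=k/n$, $r=1-|x|$ and
$l=1-\alpha+\kappa$. The non-zero terms of $\cG_1$ lie in the polytope
\[
 x\ge0,\qquad\kappa\ge0,\qquad(1-\alpha_c)r\le l\le r .
\]
Each is at most $n!\,n^{m-n+O(1)}e^{n\Lambda}$, where
\[
 \Lambda(x,\kappa)=\Psi(x,\kappa)+l\log\frac{e\sigma}l
 +\inf_{0<z\le\rho}\bigl(l\log U(z)-r\log z\bigr)
\]
is upper semicontinuous in $(\alpha,x,\kappa)$. The origin belongs to the
polytope exactly when $\alpha\le\alpha_c$, and then $\Lambda(0,0)$ is the rate
of the forest state. With $F=F_0+F_1$, we can write $\Lambda$ as the infimum
over $w$, $w'$ and $z$ of
\[
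 \Theta=\frac{F(wx)}w-\kappa\log w+\frac{\sigma U(z)}{w'}+l\log w'-r\log z .
\]

\begin{lemma}\label{th:laplace}
Every maximizer of $\Lambda$ other than the origin is interior. The interior
stationary points correspond bijectively to the giant states $S$ of
density~$\alpha$, and $\Lambda=\Lambda_S$ there. If $D(N)\ne0$, the Hessian of
$\Theta$ in $(x,\kappa,\log w,\log w',\log z)$ at such a point satisfies
\[
 |\det\Theta''|\prod_ix_i=|D(T)D(N)\dot\alpha| .
\]
\end{lemma}

\begin{proof}
Such a maximizer has $x\ne0$, since $\Psi(0,\kappa)=-\infty$ for $\kappa>0$.
Move from it a fraction $\eps$ of the way to an interior point. By concavity
and~(P2), no term of $\Lambda$ decreases by more than $O(\eps)$. Some term
increases by $c\,\eps\log(1/\eps)$ if one of $x_i$, $\kappa$, $l$ or $r-l$
vanishes. For $x_i$ and $\kappa$, this is (P1) and~(P2). For $l$ it is clear.
For $r-l$, it holds because the last infimum is
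$l\log q+(r-l)\log\frac1{r-l}+O(r-l)$. So all these quantities are positive.

Put $u=wx$ and $\theta_i=u_i/(e^{(Ru)_i}-1)$. By~\eqref{eq:grad},
\[
 \partial_{x_i}\Lambda=\log z-\log\bigl(\theta_ie^{-(R\theta)_i}\bigr),\qquad
 \partial_\kappa\Lambda=\log(w'/w).
\]
On the remaining face $l=(1-\alpha_c)r$, we have $z=\rho$. At a maximizer on
this face, the $q$ derivatives in $x$ would be equal, so $\theta=T(z')$ with
$z'<\rho$. They would then be positive. This is impossible, because $x_i$ can
be increased.

At an interior stationary point, $w'=w$ and $\theta=T(z)$. By~\eqref{eq:dual},
this means that $(z,T+u)$ is a giant state. The conditions on $w$, $w'$ and $z$
read
\[
 w(|x|+\kappa)=Q(N)-Q(T),\qquad wl=\sigma U,\qquad wr=\sigma|T| .
\]
They say that the state has mass $w$ and density~$\alpha$. Conversely, they
determine an interior stationary point from any such state. Since
$\nabla F(u)=-(\log z)\one$, the condition on $w$ also reads
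$F(u)/w=-|x|\log z-\kappa$. This gives $\Lambda=\Lambda_S$.

The function $\Theta$ is affine in~$\kappa$, with slope $\log(w'/w)$. So
$|\det\Theta''|$ is unchanged if we delete $\kappa$ and set $w'=w$. Changing
the variable $x$ to $u$ extracts a factor $w^{2q}$ and leaves the function
\[
 w^{-1}\bigl(F(u)+|u|\log z+\sigma U(z)\bigr)+(1-\alpha)\log w-\log z .
\]
Differentiating~\eqref{eq:grad}, we find
\[
 -F''(u)=\bigl(\diag(T)^{-1}-R\bigr)\diag(T_i/u_i)\bigl(I-\diag(N)R\bigr).
\]
So eliminating $u$ by a Schur complement extracts the factor
$w^{-q}|D(T)D(N)|/\prod_iu_i$. The bracket becomes a function $W(z)$ on the
curve of states, with $\dot W$ equal to the mass and $W/\dot W=1-\alpha$. The
remaining $2\times2$ determinant is
$(W\ddot W-\dot W^2)/\dot W^2=\dot\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Delta=l^2\psi''\,\Sigma/n$ be the Hessian determinant of $\Theta$ in
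$(\log w,\log w',\log z)$. Near an interior point, Stirling's formula shows
that the terms of $\cG_1$ are asymptotic to
\[
 \sigma\,n!\,n^{m-n}\,
 \frac{D(\theta)\,D(T(z))^{-\sigma/2}\,e^{n\Lambda}}
 {(2\pi n)^{(q+3)/2}\sqrt{\Delta\prod_ix_i}} .
\]
Moreover $|\det\Theta''|=\Delta\,|\det\Lambda''|$. By Lemma~\ref{th:laplace}, a
maximizer with $D(N)\dot\alpha\ne0$ is non-degenerate. By the Laplace method,
its neighborhood contributes
\begin{equation}\label{eq:contribution}
 (1+o(1))\,\frac{\sigma\,n!\,n^{m-n}}{2\pi n}\,
 \frac{D(T)^{(1-\sigma)/2}\,e^{n\Lambda_S}}{\sqrt{|D(N)\dot\alpha|}}\sim\cT_S(n,m).
\end{equation}

\emph{Part (1).} Let $m/n\to\alpha_0\notin\cE$. By Lemma~\ref{th:states}, there
are finitely many states of density~$\alpha_0$, and the states of nearby
densities are their analytic continuations. Apply Theorem~\ref{th:all}. If
$\alpha_0<\alpha_c$, the term $\cF$ is the contribution of the forest state,
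and the terms with $s\le\delta n$ sum to $o(\cF)$ by Lemma~\ref{th:tail}. The
giant states of maximal rate at $\alpha_0$ contribute~\eqref{eq:contribution}.
All other terms of $\cG_1$, and the terms $\cT_S$ of all states of smaller
rate, are exponentially negligible.

\emph{Part (2), $\mu$ bounded above.} The hypothesis and Lemma~\ref{th:laplace}
show that the origin is the only maximizer at density~$\alpha_c$. So the terms
with $s>\delta n$ are exponentially negligible throughout part~(2). If
$\mu\to-\infty$, Lemma~\ref{th:tail} bounds the other terms by
$O(\cF/(n\tau_0^{3/2}))=o(\cF)$. If $\mu$ is bounded, it gives
$\cG_J\lesssim(e^{-cJ}+o(1))\cA$. So $g\lesssim\cA$, and the series
$\sum_k\cA_k/\cA$ converges. The convergence is locally uniform in~$\mu$, since
the terms with $k\ge1$ increase with~$\mu$. Theorem~\ref{th:all} concludes.

\emph{Part (2), $\mu\to+\infty$.} Let $\eps=X/n$, so that
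$\mu^3=\gamma^2\eps^3n$. Substitute
\[
 x=\eps\xi p+\eps^2\zeta\quad\text{with }\textstyle\sum_i\zeta_i=0,
 \qquad\kappa=\eps^3\kappa',
\]
and put $\Lambda_c=(1-\alpha)\log\frac{e\sigma U_c}{1-\alpha}-\log\rho$. By
Lemma~\ref{th:tail}, we may restrict $\xi$ and $\kappa'$ to large bounded
intervals, with an error $\cA e^{O(\mu)}$. The polytope forces
$\xi\ge1-o(1)$. By~\eqref{eq:concave}, we have
$\Lambda-\Lambda_c\le\eps^3(O(1)-c|\zeta|^2)$, and in particular unbalanced
profiles are negligible. For balanced profiles, the terms in a unit box of
$(\xi,\zeta,\kappa')$ sum to at most
$\cA\mu^{O(1)}\exp(n\max(\Lambda-\Lambda_c))$, with the maximum taken over the
box. So we may also keep $\zeta$ bounded.

By Lemma~\ref{th:sing} and $f(y)\sim y^2/24$, the function
$\eps^{-3}(\Lambda-\Lambda_c)$ converges uniformly to
\begin{equation}\label{eq:limit}
 \frac{\zeta^TF_0''(p)\zeta}{2\xi}
 +\frac{\kappa'}2\log\frac{e\sigma^2\gamma^2\xi^3}{12\kappa'}
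 -\frac{\gamma^2}6(\xi-1)^3 .
\end{equation}
For $\xi>1$ and $\kappa'>0$, it is analytic in $(\eps,\xi,\zeta,\kappa')$ at
$\eps=0$, so its derivatives converge too. The maximum of~\eqref{eq:limit} over
$\zeta$ and $\kappa'$ is $\gamma^2(\sigma^2\xi^3/24-(\xi-1)^3/6)$. For
$\sigma<2$, this has a unique maximum, at $\xi=2/(2-\sigma)$, which is positive
and non-degenerate. The lattice spacings are $O(\mu^{-3})$, so the Laplace
method applies with large parameter~$\mu^3$. The maximizer corresponds to a
giant state tending to the critical state. We obtain~\eqref{eq:contribution},
which is at least $\cA e^{c\mu^3}$ and dominates the errors.

\emph{Part (3).} Take $\alpha=\alpha_c$ and make the same substitution, with
$\eps$ small and fixed. The limit~\eqref{eq:limit} holds with $\xi^3$ in place
of $(\xi-1)^3$. Its maximum over $\zeta$ and $\kappa'$ is
$\gamma^2\xi^3(\sigma^2-4)/24>0$. So $\Lambda$ exceeds $\Lambda(0,0)$ at some
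interior point, and this persists for slightly smaller densities. By
Lemma~\ref{th:laplace}, the maximum is then the rate of a giant state.
\end{proof}

\section{Conclusion}

We have determined the asymptotic weight of $(R,\sigma)$-multigraphs for all
irreducible matrices, all $\sigma>0$ and all numbers of edges. It is governed
by the positive solutions of the tree equation, of which~\cite{PR14} uses only
the smallest.

In some regimes the result is the sum of Theorem~\ref{th:all} and not a closed
formula. These include $m/n\to\infty$, the densities in
$\cE\setminus\{\alpha_c\}$, and the density $\alpha_c$ when $\sigma=2$. We have
not extracted the scaling functions at these densities, and we have not treated
simple graphs.

\begin{thebibliography}{99}

\bibitem{AKLP23} L.~Andreis, W.~K\"onig, H.~Langhammer and R.~I.~A.~Patterson,
\emph{A large-deviations principle for all the components in a sparse inhomogeneous random graph},
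Probab. Theory Related Fields \textbf{186} (2023).

\bibitem{AV26} L.~Andreis and M.~Veshaj,
\emph{Counting connected multitype graphs with prescribed edge counts}, arXiv:2606.17912.

\bibitem{A71} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971).

\bibitem{BFSS01} C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria,
\emph{Random maps, coalescing saddles, singularity analysis, and Airy phenomena},
Random Structures Algorithms \textbf{19} (2001).

\bibitem{BCM90} E.~A.~Bender, E.~R.~Canfield and B.~D.~McKay,
\emph{The asymptotic number of labeled connected graphs with a given number of vertices and edges},
Random Structures Algorithms \textbf{1} (1990).

\bibitem{BGJ96} B.~Bollob\'as, G.~Grimmett and S.~Janson,
\emph{The random-cluster model on the complete graph},
Probab. Theory Related Fields \textbf{104} (1996).

\bibitem{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan,
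\emph{The phase transition in inhomogeneous random graphs},
Random Structures Algorithms \textbf{31} (2007).

\bibitem{C25} B.~Chinyaev,
\emph{On the asymptotics of the connectivity probability of random bipartite graphs}, arXiv:2504.10640.

\bibitem{CDE07} N.~Creignou, H.~Daud\'e and U.~Egly,
\emph{Phase transition for random quantified XOR-formulas},
J. Artificial Intelligence Res. \textbf{29} (2007).

\bibitem{DR11} H.~Daud\'e and V.~Ravelomanana,
\emph{Random 2XORSAT phase transition}, Algorithmica \textbf{59} (2011).

\bibitem{D09} M.~Drmota, \emph{Random Trees}, Springer, 2009.

\bibitem{G60} I.~J.~Good,
\emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes},
Proc. Cambridge Philos. Soc. \textbf{56} (1960).

\bibitem{HS06} R.~van der Hofstad and J.~Spencer,
\emph{Counting connected graphs asymptotically}, European J. Combin. \textbf{27} (2006).

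\bibitem{HS26} W.~Hu and W.~Sun,
\emph{Perron--Wright asymptotics and critical component processes for regular inhomogeneous random graphs},
arXiv:2610.23003.

\bibitem{JKLP93} S.~Janson, D.~E.~Knuth, T.~\L{}uczak and B.~Pittel,
\emph{The birth of the giant component}, Random Structures Algorithms \textbf{4} (1993).

\bibitem{LL06} M.~Luczak and T.~\L{}uczak,
\emph{The phase transition in the cluster-scaled model of a random graph},
Random Structures Algorithms \textbf{28} (2006).

\bibitem{M07} R.~Monasson,
\emph{Introduction to phase transitions in random optimization problems}, arXiv:0704.2536.

\bibitem{P15} \'E.~de Panafieu,
\emph{Enumeration and structure of inhomogeneous graphs}, DMTCS Proc. FPSAC 2015, 901--912.

\bibitem{PR14} \'E.~de Panafieu and V.~Ravelomanana,
\emph{Analytic description of the phase transition of inhomogeneous multigraphs}, arXiv:1409.8424.

\bibitem{PY10} B.~Pittel and J.-A.~Yeum,
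\emph{How frequently is a system of 2-linear Boolean equations solvable?},
Electron. J. Combin. \textbf{17} (2010).

\bibitem{S02} B.~S\"oderberg,
\emph{General formalism for inhomogeneous random graphs}, Phys. Rev. E \textbf{66} (2002).

\bibitem{S70} V.~E.~Stepanov,
\emph{On the probability of connectedness of a random graph $\mathcal G_m(t)$},
Theory Probab. Appl. \textbf{15} (1970).

\bibitem{W96} A.~J.~Wilkie,
\emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function},
J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{W77} E.~M.~Wright,
\emph{The number of connected sparsely edged graphs}, J. Graph Theory \textbf{1} (1977).

\end{thebibliography}
\end{document}
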